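\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{lemma}[Definition]{Lemma}

\newcommand{\aut}[1]{\operatorname{Aut}(#1)}
\newcommand{\Tnr}{T_{n,r}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Automorphism towers of full groups without reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Olukoya's theorem that $\aut{\aut{G}}=\aut{G}$ for every full and flexible group $G$ of homeomorphisms of Cantor space. The proof does not use Rubin's reconstruction theorem, and never needs $\aut{G}$ to act on the space. It applies equally to Thompson's group $T$, and to the groups $\Tnr$ with $\gcd(n-1,r)=1$, where it also removes the need for transducers and germs.
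\end{abstract}

\section{Introduction}

The purpose of this article is to give an elementary proof of the main theorem of \cite{Olukoya}:

\begin{Theorem}[Olukoya]\label{thm:main}
If $G$ is a full and flexible group of homeomorphisms of Cantor space, then $\aut{\aut{G}}=\aut{G}$.
\end{Theorem}

The equality means that the natural map $\aut{G}\to\aut{\aut{G}}$ is an isomorphism. Roughly, a group is full if it is closed under gluing, and flexible if it can shrink any proper closed set into any non-empty open set. Examples include the Higman--Thompson groups $G_{n,r}$, the R\"over--Nekrashevych groups and the rational group $\mathcal{R}_2$.

The study of automorphisms of Thompson-like groups goes back to Brin \cite{Brin} and to Brin and Guzm\'an \cite{BrinGuzman}. Their starting point is a reconstruction theorem, which realises every automorphism by a homeomorphism. Olukoya's proof follows this pattern. It applies Rubin's theorem \cite{Rubin89} to both $G$ and $\aut{G}$, and then identifies $G$ as the subgroup of its normaliser generated by the elements of small support. Most of the work thus lies in Rubin's theorem. The short proof of that theorem by Belk, Elliott and Matucci \cite{BEM} characterises rigid stabilisers algebraically, recovers from them a poset of regular open sets, and rebuilds the points of the space as classes of ultrafilters. Our proof needs none of these three stages and quotes no outside result.

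The same argument gives the following theorem, which is treated in \cite{Olukoya} by a separate analysis of transducers and their germs. The restriction on $n$ and $r$ is discussed in Remark~\ref{rem:gcd}.

\begin{Theorem}\label{thm:T}
If $\gcd(n-1,r)=1$, then $\aut{\aut{\Tnr}}=\aut{\Tnr}$.
\end{Theorem}

Here is the idea of the proof. Let $K$ be the image of $G$ under an automorphism of $\aut{G}$; we must show that $K\le G$. The group $G$ acts on Cantor space $X$, the group $K$ acts on a second copy $Y$, and $M=G\cap K$ acts on both. We make no attempt to match $X$ with $Y$. We only find \emph{one} pair of non-empty open sets $U\subseteq X$ and $V\subseteq Y$ such that the elements of $M$ supported in $U$ fix $V$ pointwise (Lemma~\ref{lem:compare}). This suffices, because an abstract automorphism of $G$ which fixes those elements is inner (Lemma~\ref{lem:inner}). Hence the elements of $K$ supported in $V$ lie in $G$, and their conjugates generate $K$.

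Several ingredients have earlier sources. Lemma~\ref{lem:generate} and its proof are from \cite{Olukoya}. The double commutator and the pigeonhole count in Lemma~\ref{lem:compare} are Rubin's (\cite[Lemma~2.17]{Rubin96}; see \cite[Proposition~1.1]{BEM}). Apart from the routine Lemma~\ref{lem:basic}, this computation is all that we keep from the proof of his theorem. Lemma~\ref{lem:inner} is an algebraic counterpart of the observation, credited in \cite{Olukoya} to a referee, that a homeomorphism of small support normalising $G$ belongs to $G$; see also \cite{GarridoReid} and \cite[Lemma~2.11]{BruceTakeishi}. Those arguments begin with an automorphism that already acts on the space. Dropping that assumption is what lets us avoid reconstruction. The last paragraph of the proof of Theorem~\ref{thm:general} is Burnside's classical argument.

Section~\ref{sec:full} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:T} deduces Theorem~\ref{thm:T}.

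\section{Automorphism towers of full groups}\label{sec:full}

We first fix notation, then prove four lemmas and deduce the theorem.

\subsection{Notation and definitions}

All spaces are non-empty, compact, Hausdorff and without isolated points. Maps act on the right. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h=(h^{-1})^g h$, and $g^a$ also denotes the image of $g$ under an automorphism $a$.

Let $G$ be a group of homeomorphisms of a space $X$. An element is \emph{supported in} $U\subseteq X$ if it fixes $X\setminus U$ pointwise. For $M\le G$, the elements of $M$ supported in $U$ form a subgroup $M_U$. Call a subset of $X$ \emph{small} if it is open, non-empty and not dense; note that any two points lie in a common small set. An element has \emph{small support} if it is supported in a small set.

\begin{Definition}
The group $G$ is \emph{full} if it contains every homeomorphism of $X$ that agrees near each point with some element of $G$. It is \emph{flexible} if, whenever $E_1$ and $E_2$ are proper closed sets with non-empty interior, $E_1g\subseteq E_2$ for some $g\in G$. We call $G$ \emph{admissible} if it is full, flexible and generated by its elements of small support.
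\end{Definition}

We use flexibility in the following form: \emph{any small set can be mapped into any non-empty open set by an element of $G$.}

Say that $g$ \emph{displaces} a non-empty open set $W$ if $W\cap Wg=\emptyset$. If $g$ moves a point, then it displaces all sufficiently small open neighbourhoods of that point. Since $[g,f]=(f^{-1})^g f$, we have:
\begin{equation}\label{eq:displace}
\text{if $g$ displaces $W$ and $1\ne f\in G_W$, then $1\ne[g,f]\in G_{W\cup Wg}$.}
\end{equation}

\subsection{Proofs}

\begin{lemma}\label{lem:generate}
A full and flexible group $G$ of homeomorphisms of Cantor space $X$ is admissible.
\end{lemma}

\begin{proof}
Any $g\ne1$ in $G$ displaces a clopen set $E$ with $E\cup Eg\ne X$. Let $s$ be $g$ on $E$, $g^{-1}$ on $Eg$, and the identity elsewhere. Then $s\in G$ by fullness, both $s$ and $gs$ have small support, and $g=(gs)s$.
\end{proof}

In the next three lemmas, \textbf{$G$ is an admissible group of homeomorphisms of $X$, and $M$ is a non-trivial normal subgroup of $G$.}

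\begin{lemma}\label{lem:basic}
For every non-empty open set $U\subseteq X$:
\begin{enumerate}
\item[\textup{(a)}] $M_U\ne1$;
\item[\textup{(b)}] $M_U$ is not soluble;
\item[\textup{(c)}] if $g,h\in G$ satisfy $m^g=m^h$ for all $m\in M_U$, then $g$ and $h$ agree on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $1\ne m\in M$ and a set $W$ displaced by $m$ with $W\cup Wm$ small. The group $G$ has a non-trivial element of small support, and by flexibility this has a conjugate $f\in G_W$. By \eqref{eq:displace}, $[m,f]$ is a non-trivial element of $M$ of small support, so it has a conjugate in $M_U$.

(b) We show by induction on $k$ that the $k$th derived subgroup $(M_U)^{(k)}$ is non-trivial for all $U$, the case $k=0$ being (a). Take $1\ne g\in(M_U)^{(k)}$, a set $W\subseteq U$ displaced by $g$, and $1\ne f\in(M_W)^{(k)}$. Then $1\ne[g,f]\in(M_U)^{(k+1)}$ by \eqref{eq:displace}.

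(c) Otherwise $gh^{-1}$ displaces some $W\subseteq U$ while centralising $M_W\ne1$, contrary to \eqref{eq:displace}.
\end{proof}

\begin{lemma}\label{lem:inner}
If $a\in\aut{G}$ fixes every element of $M_U$ for some non-empty open set $U\subseteq X$, then $a$ is inner.
\end{lemma}

\begin{proof}
For each small set $W$, choose $k\in G$ with $Wk\subseteq U$ and put $f_W=k(k^a)^{-1}\in G$. If $m\in M_W$, then $m^k\in M_U$, and so $m^k=(m^k)^a=(m^a)^{k^a}$. That is,
\[
m^a=m^{f_W}\qquad\text{for all }m\in M_W.
\]
By Lemma~\ref{lem:basic}(c), $f_W$ and $f_{W'}$ agree on $W\cap W'$. Hence there is a map $f\colon X\to X$ that agrees with $f_W$ on $W$ for every small set $W$. It is continuous and open, and it is injective because any two points lie in a common small set.

Let $g\in G$ and let $W$ be small. For $m\in M_W$ we have $m^g\in M_{Wg}$, so
\[
m^{g f_{Wg}}=(m^g)^a=(m^a)^{g^a}=m^{f_W g^a}.
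\]
By Lemma~\ref{lem:basic}(c) again, $gf_{Wg}$ and $f_Wg^a$ agree on $W$. As $W$ was arbitrary, $gf=fg^a$.

In particular the non-empty open set $Xf$ is $G$-invariant, so it equals $X$ by flexibility. Thus $f$ is a homeomorphism. It lies in $G$ by fullness, and $g^a=f^{-1}gf$ for all $g\in G$.
\end{proof}

We now let $M$ act on a second space $Y$ as well. In the notation $M_U$, the space containing $U$ determines which action is meant.

\begin{lemma}\label{lem:compare}
Suppose that $M$ is also identified with a normal subgroup of an admissible group of homeomorphisms of $Y$. Then there are non-empty open sets $U\subseteq X$ and $V\subseteq Y$ such that $M_U$ fixes $V$ pointwise.
\end{lemma}

\begin{proof}
Take disjoint non-empty open sets $V,V'\subseteq Y$. If every orbit of $M_{V'}$ on $X$ had at most four points, then $M_{V'}$ would embed in a product of copies of the soluble group $\operatorname{Sym}(4)$, contradicting Lemma~\ref{lem:basic}(b) for $Y$. So there are $t_1,\dots,t_5\in M_{V'}$ and a non-empty open set $U\subseteq X$ such that $Ut_1,\dots,Ut_5$ are pairwise disjoint. Each $t_i$ centralises $M_V$.

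Suppose that some $h\in M_U$ moves a point of $V$. Then $h$ displaces some $W\subseteq V$, and by Lemma~\ref{lem:basic}(b) there are $p,q\in M_W$ with $c=[p,q]\ne1$. In $[h,p]=(p^{-1})^hp$ the first factor is supported in $Wh$, so it commutes with $q$. Therefore
\[
c=[[h,p],q].
\]
Now read this equation in $X$. The element $[h,p]=h^{-1}h^p$ is supported in $U\cup Up$, so $c$ is supported in
\[
U\cup Up\cup Uq\cup Upq.
\]
Let $x\in X$ be moved by $c$. Since $c\in M_V$ commutes with each $t_i$, it also moves $xt_1^{-1},\dots,xt_5^{-1}$. Hence there are $i\ne j$ and $k\in\{1,p,q,pq\}$ such that $xt_i^{-1}$ and $xt_j^{-1}$ both lie in $Uk$. But $k\in M_V$ commutes with $t_i$ and $t_j$, so $xk^{-1}\in Ut_i\cap Ut_j$, a contradiction.
\end{proof}

By Lemma~\ref{lem:generate}, the following result contains Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:general}
If $G$ is an admissible group of homeomorphisms of a space $X$, then $\aut{\aut{G}}=\aut{G}$.
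\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(c) with $M=G$ and $U=X$, the centre of $G$ is trivial. Identify $G$ with the normal subgroup of inner automorphisms in $A=\aut{G}$. Conjugation by $a\in A$ then induces the automorphism $a$ on $G$. So $G$ has trivial centraliser in $A$, and $A\to\aut{A}$ is injective.

Let $\alpha\in\aut{A}$ and put $K=G^\alpha\trianglelefteq A$. Through the isomorphism $\alpha^{-1}\colon K\to G$, regard $K$ as an admissible group of homeomorphisms of a copy $Y$ of $X$. The group $M=G\cap K$ is normal in both $G$ and $K$, and it contains $[G,K]\ne1$. Take $U$ and $V$ from Lemma~\ref{lem:compare}.

As $M_U$ fixes $V$ pointwise, each $a\in K_V$ commutes with $M_U$, and so lies in $G$ by Lemma~\ref{lem:inner}. Since $K$ is admissible, it is generated by the conjugates of $K_V$. Since $G$ is normal in $A$, it follows that $G^\alpha=K\le G$. The same holds for $\alpha^{-1}$, so $G^\alpha=G$.

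Thus $\alpha$ restricts to an automorphism of $G$. After composing $\alpha$ with an inner automorphism of $A$, we may assume that it fixes $G$ pointwise. For $a\in A$ and $g\in G$ we then have $g^a=(g^a)^\alpha=g^{(a^\alpha)}$. Hence $a^\alpha=a$ for all $a\in A$.
\end{proof}

\section{Automorphism tower of \texorpdfstring{$\Tnr$}{T(n,r)}}\label{sec:T}

Cantor space was used only in Lemma~\ref{lem:generate}, so Theorem~\ref{thm:general} is also available on the circle.

Let $n\ge2$ and $r\ge1$. Put $R=\Z[1/n]$, and write $x\equiv y$ when $x-y\in(n-1)R$. The group $\Tnr$ consists of the homeomorphisms of $\mathbb{R}/r\Z$ made up of finitely many pieces $x\mapsto n^kx+b$, with $k\in\Z$ and $b\in R$, defined on arcs with endpoints in $R$. Theorem~\ref{thm:T} follows from Theorem~\ref{thm:general} and the next lemma.

\begin{lemma}
If $\gcd(n-1,r)=1$, then $\Tnr$ is an admissible group of homeomorphisms of the circle.
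\end{lemma}

\begin{proof}
Fullness follows from compactness. For the rest we use a standard fact: two arcs with endpoints in $R$ and congruent lengths are matched by a homeomorphism made up of pieces as above. Indeed, cut both into intervals of a common length $n^{-k}$. The two numbers of intervals differ by a multiple of $n-1$, so they can be made equal by repeatedly cutting an interval into $n$ equal parts. Now match the intervals in order.

Given $E_1$ and $E_2$ as in the definition of flexibility, choose proper arcs $I\supseteq E_1$ and $J\subseteq E_2$ with endpoints in $R$ and $|J|=n^{-k}|I|$ for some $k$. Matching $I$ with $J$, and matching the complementary arcs, shows that $\Tnr$ is flexible.

Let $P$ be the subgroup generated by the elements of small support. Suppose that $g\in\Tnr$ sends $0$ to $b\in[0,r)$ with $b\equiv0$. For sufficiently small positive $\varepsilon\in R$, the fact above gives $s\in\Tnr$ which agrees with $g$ on $[\varepsilon,2\varepsilon]$ and with the identity on $[r-\varepsilon,r]$. So $g=(gs^{-1})s\in P$. Thus $P$ contains the stabiliser of $0$ and the rotations by $(n-1)n^{-k}$ for $k\ge1$. Coprimality gives $R=(n-1)R+r\Z$, so these rotations generate a group transitive on the orbit $R/r\Z$ of $0$. Hence $P=\Tnr$.
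\end{proof}

\begin{Remark}\label{rem:gcd}
We make no claim about the automorphism tower of $\Tnr$ when $d=\gcd(n-1,r)>1$. For $g\in\Tnr$, the class of $xg-x$ in $R/((n-1)R+r\Z)\cong\Z/d\Z$ does not depend on $x\in R$, since it is constant on each piece of $g$. This defines a surjective homomorphism $\Tnr\to\Z/d\Z$ (compare \cite{Brown}) which kills every element of small support. So these elements do not generate $\Tnr$ when $d>1$. The result for $\Tnr$ is stated in \cite{Olukoya} without restriction, but the proof in the arXiv version uses this generation property, so the case $d>1$ appears to need a further argument. This has no bearing on Theorem~\ref{thm:main}.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{BEM}
J.~Belk, L.~Elliott and F.~Matucci, \emph{A short proof of Rubin's theorem}, arXiv:2203.05930.

\bibitem{Brin}
M.~G.~Brin, \emph{The chameleon groups of Richard J.~Thompson: automorphisms and dynamics}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{84} (1996), 5--33.

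\bibitem{BrinGuzman}
M.~G.~Brin and F.~Guzm\'an, \emph{Automorphisms of generalized Thompson groups}, J. Algebra \textbf{203} (1998), 285--348.

\bibitem{Brown}
K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{BruceTakeishi}
C.~Bruce and T.~Takeishi, \emph{Every countable group is the outer automorphism group of a topological full group}, arXiv:2612.03189.

\bibitem{GarridoReid}
A.~Garrido and C.~D.~Reid, \emph{Locally compact piecewise full groups of homeomorphisms}, arXiv:2501.00908.

\bibitem{Olukoya}
F.~Olukoya, \emph{Automorphism towers of groups of homeomorphisms of Cantor space}, Israel J. Math. \textbf{244} (2021), 883--899; arXiv:1908.03815.

\bibitem{Rubin89}
M.~Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\bibitem{Rubin96}
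M.~Rubin, \emph{Locally moving groups and reconstruction problems}, in: Ordered Groups and Infinite Permutation Groups, Math. Appl. \textbf{354}, 1996, 121--157.

\end{thebibliography}

\end{document}
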